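\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dif}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[Singularities of the divergence and moduli of continuity]{Singularities of the divergence for an arbitrary modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

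\begin{document}

\begin{abstract}
We determine the moduli of continuity \(\omega\) for which a Hausdorff measure characterizes the removable sets of divergence free vector fields of class \(C^\omega\) in \(\R^N\). Apart from the Lipschitz case, they are those with \(\int_t^1\omega(s)s^{-2}\dif s=O(\omega(t)/t)\). No Dini condition is needed, and Ponce's theorem on continuous vector fields follows. For the other moduli, a series test decides which Hausdorff measures with regular gauge vanish on all removable sets. For log-Lipschitz vector fields the critical gauge is \(t^N\log\frac1t/\log\log\log\frac1t\).
\end{abstract}

\maketitle

\section{Introduction and main results}

How regular can a vector field be if its divergence is nonzero and is carried by a prescribed closed set \(S\subset\R^N\)? Given a class \(X\) of vector fields \(V:\R^N\to\R^N\), call \(S\) \emph{\(X\) removable} if, for every \(V\in X\),
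\[
\div V=0\ \text{ in }\R^N\setminus S
\quad\text{implies}\quad
\div V=0\ \text{ in }\R^N
\]
in the sense of distributions. Ponce \cite[Theorem~1.1]{Ponce} proved that a closed set is \(C^0\) removable exactly when it is \(\sigma\)-finite for \(\cH^{N-1}\); the removability of such sets is due to de~Valeriola and Moonens \cite{VM}. That theorem says nothing about the modulus of continuity of the vector field, which is the subject of this paper. We assume that \(N\ge2\).

A \emph{gauge} is a continuous nondecreasing function \(g:[0,\infty)\to[0,\infty)\) vanishing exactly at \(0\). As in \cite{Ponce}, \(\Lambda^g\) is the Hausdorff measure obtained from the sums \(\sum g(r_i)\) over coverings by balls \(B(x_i;r_i)\). A \emph{modulus} is a gauge \(\omega\) such that \(\omega(t)/t\) is nonincreasing. We write \(V\in C^\omega\) if the quotient \(\abs{V(x)-V(y)}/\omega(\abs{x-y})\) is bounded on bounded sets. We write \(V\in c^\omega\) if, in addition, it tends to zero with \(\abs{x-y}\), uniformly on bounded sets. Only small values of \(t\) matter in these definitions.

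We fix a modulus \(\omega\) with \(\omega(1)=1\), and set
\[
h(t)=t^{N-1}\omega(t),\qquad \theta(t)=\omega(t)/t.
\]
If \(\theta\) is bounded, then \(C^\omega\) is the locally Lipschitz class and the removable sets are those of zero Lebesgue measure. This goes back to Nguyen Xuan Uy \cite{Uy} in the plane; see the end of Section~\ref{sec4}. From now on we assume that \(\theta(t)\to\infty\) as \(t\to0\).

\begin{theorem}\label{thm1}
The following assertions are equivalent:
\begin{enumerate}[\((i)\)]
\item there exists \(C>0\) such that
\begin{equation}\label{eqZ}
\int_t^1\frac{\omega(s)}{s^2}\dif s\le C\,\frac{\omega(t)}{t}\quad\text{for }0<t\le1;
\end{equation}
\item a closed set \(S\) is \(C^\omega\) removable if and only if \(\Lambda^h(S)=0\);
\item a closed set is \(c^\omega\) removable if and only if it is \(\sigma\)-finite for \(\Lambda^h\);
\item there exists a gauge \(g\) such that a closed set \(S\) is \(C^\omega\) removable if and only if \(\Lambda^g(S)=0\).
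\end{enumerate}
\end{theorem}

For H\"older moduli, assertion \((ii)\) follows from the classical arguments of Carleson \cite{Carleson} and Dolzhenko \cite{Dolzhenko}: one takes the gradient of the Newtonian potential of a Frostman measure. Besides \eqref{eqZ}, that method requires the Dini type estimate \(\int_0^t\omega(s)s^{-1}\dif s\le C\omega(t)\), which fails for every modulus \((\log\frac1t)^{-\beta}\). Condition \eqref{eqZ} alone allows \(\omega\) to tend to zero arbitrarily slowly. For this reason Theorem~\ref{thm1} contains the \(C^0\) theorem, as we explain in Section~\ref{sec2}.

Later work related to \cite{Ponce} has dealt with weights \cite{MRT} and with elliptic canceling operators \cite{MP,BMP}. We know of no earlier treatment of general moduli. The closest precedent for the negative part of Theorem~\ref{thm1} is the work of Carmona and Donaire \cite{CD} on holomorphic functions in the Zygmund class.

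\medskip
When \eqref{eqZ} fails, one may still ask for the best sufficient condition and the best necessary condition. The first question is easy. The closed \(\Lambda^g\) null sets are all \(C^\omega\) removable if and only if \(\liminf_{t\to0}g(t)/h(t)>0\); see Proposition~\ref{propCover} and Example~\ref{exCantor}.

We answer the second question for every \emph{regular} gauge, by which we mean that \(g(t)/t^{N-1}\) is a modulus. For \(k\in\N\), let \(t_k\) be the largest \(t\le1\) such that \(\theta(t)=2^k\). Thus \(t_0=1\), and \(t_k\le t_{k-1}/2\) because \(\omega\) is nondecreasing. Write \(\gamma(t)=g(t)/t^N\) and, for \(\lambda>0\) and \(k\ge1\), define
\[
m_k(\lambda)=\inf\Big\{m\ge1:\ m!\,t_k\le t_{k-1}\ \text{ and }\ \sum_{i=1}^m\gamma(i!\,t_k)>\lambda2^k\Big\},
\]
with \(\inf\emptyset=\infty\). The answer depends on the series
\begin{equation}\label{eqTest}
\sum_{k=1}^\infty2^{-m_k(\lambda)}.
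\end{equation}

\begin{theorem}\label{thm2}
Let \(g\) be a regular gauge.
\begin{enumerate}[\((i)\)]
\item If \eqref{eqTest} converges for some \(\lambda>0\), then every \(C^\omega\) removable closed set is \(\Lambda^g\) null, and every \(c^\omega\) removable closed set is \(\sigma\)-finite for \(\Lambda^g\).
\item If \eqref{eqTest} diverges for every \(\lambda>0\), then there exists a \(C^\omega\) removable compact set \(S\) with \(\Lambda^g(S)>0\).
\end{enumerate}
\end{theorem}

In particular, the gap between the two conditions never exceeds an iterated logarithm:

\begin{corollary}\label{cor}
Every \(C^\omega\) removable closed set is null for the gauge
\[
g_\omega(t)=\frac{h(t)}{\log\log(16\,\theta(t))}\qquad(0<t\le1).
\]
If \(\omega(t)=t(\log\frac1t)^\beta\) near \(0\), with \(\beta>0\), then this is false for every regular gauge \(g\) such that \(g(t)/g_\omega(t)\to\infty\) as \(t\to0\).
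\end{corollary}

The vector fields needed for Theorem~\ref{thm2}\,\((i)\) are obtained by discarding a small part of a Frostman measure:

\begin{proposition}\label{propExist}
Let \(g\) be a regular gauge such that \eqref{eqTest} converges for some \(\lambda\). Let \(\eta:(0,1]\to(0,\infty)\) be nondecreasing, and let \(\mu\) be a finite nonnegative measure with
\[
\mu(B(x;t))\le\eta(t)g(t)\quad\text{for }x\in\R^N\text{ and }0<t\le1.
\]
For every \(\epsilon>0\), there exist a Borel function \(0\le f\le1\) and \(V\in C^\omega\) such that
\[
\div V=f\mu\quad\text{and}\quad\int(1-f)\dif\mu\le\epsilon\mu(\R^N).
\]
If \(\eta(t)\to0\) as \(t\to0\), then one can take \(V\in c^\omega\).
\end{proposition}

Section~\ref{sec2} deduces Theorem~\ref{thm1} and Corollary~\ref{cor} from Theorem~\ref{thm2}. Section~\ref{sec3} contains the estimates behind Proposition~\ref{propExist}. The two parts of Theorem~\ref{thm2} are proved in Sections~\ref{sec4} and~\ref{sec5}. Unless otherwise indicated, \(C\) denotes a constant depending only on \(N\).

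\section{Proof of Theorem~\ref{thm1}}\label{sec2}

Besides Theorem~\ref{thm2}, we need two standard facts, which hold for any modulus. The first one is a covering argument in the manner of Harvey and Polking \cite{HP}.

\begin{proposition}\label{propCover}
Let \(S\) be closed. If \(\Lambda^h(S)=0\), then \(S\) is \(C^\omega\) removable. If \(S\) is \(\sigma\)-finite for \(\Lambda^h\), then \(S\) is \(c^\omega\) removable.
\end{proposition}

\begin{proof}
Let \(\div V=0\) outside \(S\), let \(\zeta\in C_c^\infty(\R^N)\) and let \(K=S\cap\supp\zeta\). Cover \(K\) by finitely many open balls \(B(x_i;r_i)\) which meet \(K\), with \(1\ge r_1\ge r_2\ge\cdots\). Take a \(\frac1{r_i}\)-Lipschitz function \(0\le\chi_i\le1\) equal to \(1\) in \(B(x_i;r_i)\) and to \(0\) outside \(B(x_i;2r_i)\). Set \(\chi_0=0\). The functions \(\psi_i=\max_{j\le i}\chi_j-\max_{j<i}\chi_j\) are \(\frac2{r_i}\)-Lipschitz, vanish outside \(B(x_i;2r_i)\), and add up to \(1\) near \(K\). Hence
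\[
\Big|\int V\cdot\nabla\zeta\Big|
=\Big|\sum_i\int(V-V(x_i))\cdot\nabla(\zeta\psi_i)\Big|
\le C_\zeta\sum_i h(r_i)\sup_{B(x_i;2r_i)}\frac{\abs{V-V(x_i)}}{\omega(r_i)}.
\]
This gives the first assertion. For the second one, write \(K=\bigcup_{j\ge1}K_j\) with \(\Lambda^h(K_j)<\infty\). Cover \(K_j\) by balls with \(\sum h(r)\le\Lambda^h(K_j)+1\), so small that the suprema above are at most \(\epsilon2^{-j}/(\Lambda^h(K_j)+1)\). A finite subcover of \(K\) then yields the bound \(C_\zeta\epsilon\).
\end{proof}

\begin{example}\label{exCantor}
There exists a compact set \(S_\omega\) which is not \(C^\omega\) removable, has \(\Lambda^h(S_\omega)>0\), and satisfies
\[
\Lambda^g(S_\omega)\le C\liminf_{t\to0}g(t)/h(t)\quad\text{for every gauge }g.
\]
Indeed, the numbers \(n_j=2^{\lfloor-\log_2\omega(2^{-j})\rfloor}\) satisfy \(n_{j+1}/n_j\in\{1,2\}\). Start from \([0,1]\) and keep accordingly one half or both halves of each interval. This gives a compact set \(Z\) covered, for each \(j\), by \(n_j\) intervals of length \(2^{-j}\). Its natural probability measure \(\nu\) satisfies \(\nu(I)\le C\omega(\abs I)\) on intervals. The set \(S_\omega=Z\times[0,1]^{N-1}\) is covered by \(C/h(t)\) balls of radius \(t\le1\), and the product of \(\nu\) with Lebesgue measure shows that \(\Lambda^h(S_\omega)>0\). Finally, if \(0\ne\chi\in C_c^\infty((0,1)^{N-1})\), then the field \(\nu((-\infty,x_1])\chi(x_2,\dots,x_N)e_1\) belongs to \(C^\omega\) and has a nonzero divergence supported in \(S_\omega\).
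\end{example}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Since \(2^{k-1}\le\theta\le2^k\) in \([t_k,t_{k-1}]\), the integral of \(\omega(s)/s^2\) over this interval is comparable to \(2^k\log(t_{k-1}/t_k)\). Hence \eqref{eqZ} holds if and only if the ratios \(t_{k-1}/t_k\) are bounded.

If they are bounded by \(n!\), then for \(g=h\) we have \(m_k(n)=\infty\) for every \(k\). Theorem~\ref{thm2}\,\((i)\) and Proposition~\ref{propCover} give \((ii)\), \((iii)\) and \((iv)\).

Suppose now that the ratios are unbounded. For \(p\ge1\), choose \(K_p\) such that at least \(p\,2^{4^p}\) indices \(k\le K_p\) satisfy \(t_{k-1}/t_k\ge(4^p)!\). The gauge
\[
g(t)=t^{N-1}\sum_{p=1}^\infty2^{-p}\min\{\omega(t),2^{K_p}t\}
\]
is regular, and \(g/h\to0\) at \(0\) by dominated convergence. For the indices just mentioned, \(\gamma\ge2^{k-p-1}\) in \([t_k,t_{k-1}]\), so that \(m_k(\lambda)\le4^p\) when \(2^{p-1}>\lambda\). Thus \eqref{eqTest} is at least \(p\) for all large \(p\), and it diverges for every \(\lambda\).

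By Theorem~\ref{thm2}\,\((ii)\), some \(C^\omega\) removable compact set \(S\) has \(\Lambda^g(S)>0\). This set is not \(\sigma\)-finite for \(\Lambda^h\), so \((ii)\) and \((iii)\) fail. If a gauge \(\tilde g\) satisfied \((iv)\), then \(\Lambda^{\tilde g}(S_\omega)>0\), whence \(\liminf\tilde g/h>0\). This would force \(\Lambda^{\tilde g}(S)>0\), a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The gauge \(g_\omega\) is regular, because \(s/\log\log(16s)\) increases for \(s\ge1\). For this gauge \(m_k(2)\ge2\log\log2^{k+4}\), and \eqref{eqTest} converges since \(2\log2>1\).

In the second assertion, \(\log(t_{k-1}/t_k)\) grows exponentially, and the minimum of \(2^{-k}(\log k)\gamma\) over \([t_k,t_{k-1}]\) tends to infinity. Hence, for every \(\lambda\), we have \(m_k(\lambda)\le\log_2k\) for large \(k\), and \eqref{eqTest} diverges.
\end{proof}

To recover the \(C^0\) theorem we use, as \cite{Ponce} does, a result of Besicovitch and Rogers \cite{Besicovitch,Rogers}:

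\begin{proposition}\label{propBR}
If a compact set \(K\) is not \(\sigma\)-finite for \(\Lambda^g\), then \(\Lambda^{\hat g}(K)>0\) for some gauge \(\hat g\) such that \(\hat g(t)/g(t)\to0\) as \(t\to0\).
\end{proposition}

Thus, if a closed set \(S\) is not \(\sigma\)-finite for \(\cH^{N-1}\), then \(\Lambda^{\hat g}(S)>0\) for some \(\hat g=o(t^{N-1})\). Take a concave modulus \(\omega_0\) with \(\omega_0(t)\ge\hat g(t)/t^{N-1}\) in \((0,1]\), and set \(\omega=(\omega_0/\omega_0(1))^{1/2}\). Then \eqref{eqZ} holds and \(\Lambda^h(S)>0\), so \(S\) is not \(C^\omega\) removable. Conversely, a \(\sigma\)-finite set is \(\Lambda^h\) null for every modulus. By the same square root device, every continuous vector field belongs to some \(C^\omega\) for which \eqref{eqZ} holds.

\section{Uniform estimates between two scales}\label{sec3}

Let \(\cW_R\) be the set of \(1\)-Lipschitz vector fields \(W\) with \(\abs W\le R\). For \(\varphi\in C_c^\infty(\R^N)\), define
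\[
[\varphi]_R=\sup_{W\in\cW_R}\int W\cdot\nabla\varphi,
\qquad \varphi_s=\varphi*G_s,
\]
where \(G_s(x)=(4\pi s^2)^{-N/2}e^{-\abs x^2/4s^2}\). Note that \([\varphi]_R\) is nondecreasing in \(R\). We write \(\norm\cdot_1\) both for the \(L^1\) norm and for the total mass of a measure. This section is devoted to the following estimates.

\begin{proposition}\label{propScales}
Let \(\mu\) be a finite nonnegative measure, let \(0<r\le R\), and let \(m\ge1\) be an integer.
\begin{enumerate}[\((i)\)]
\item If \(\mu(B(x;t))\le at^{N-1}\) for every \(x\) and every \(t\le R\), then
\[
\int\abs{\varphi_r-\varphi_R}\dif\mu\le C\frac ar[\varphi]_r.
\]
\item If \(\mu(B(x;r))\le br^N\) for every \(x\), then
\[
\int\min\{1,\abs{\varphi_r-\varphi_R}\}\dif\mu\le Cmb[\varphi]_R+2^{-m}\mu(\R^N).
\]
\item If \(\mu\) is as in \((ii)\) and \(R/r\le m!\), then
\[
\int\abs{\varphi_r-\varphi_R}\dif\mu\le Cmb[\varphi]_R.
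\]
\end{enumerate}
\end{proposition}

Summing over dyadic scales would give \((iii)\) only for \(R/r\le2^m\). The larger range accounts for the factorials in Theorem~\ref{thm2}.

Matrices carry the Euclidean norm and inner product \(A:B\). By the Hahn--Banach and Riesz theorems, there exist finite measures \(u=(u_{ji})\) and \(v=(v_i)\) such that
\begin{equation}\label{eqRep}
\partial_i\varphi=\sum_j\partial_ju_{ji}+v_i,
\qquad\norm u_1+R\norm v_1\le[\varphi]_R.
\end{equation}
Fix a radial mollifier \(\rho\) supported in the unit ball, and let \(\rho_s=s^{-N}\rho(\cdot/s)\). If \(\kappa_s\) is either \(G_s\) or \(\rho_s\), and \(s\le R\), then
\begin{equation}\label{eqBasic}
\norm{\nabla\varphi*\kappa_s}_1\le\frac Cs[\varphi]_R,
\qquad
\norm{\psi-\psi*\kappa_s}_1\le Cs\norm{\nabla\psi}_1\quad(\psi\in W^{1,1}).
\end{equation}
The first inequality follows from \eqref{eqRep}, and the second one is elementary.

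We begin with a kernel for the divergence which is adapted to a given matrix.

\begin{lemma}\label{lemKernel}
For every \(A\in\R^{N\times N}\) with \(\abs A\le1\), there exists an \(\R^N\)-valued measure \(K\) supported in \(B(0;C)\) such that
\[
\div K=\delta_0-\rho\quad\text{and}\quad\norm K_1+\norm{\div(AK)}_1\le C.
\]
\end{lemma}

\begin{proof}
The statement is invariant under orthogonal changes of coordinates. By the real Schur decomposition, we may assume that \(A\) is block upper triangular, and that each diagonal block either has size \(1\), or has size \(2\) and no real eigenvalue. After an orthogonal change of coordinates in its plane, a block of size \(2\) has equal diagonal entries and takes the form
\[
B=\alpha I+a\begin{pmatrix}0&1\\-\epsilon^2&0\end{pmatrix},
\qquad\abs\alpha,\abs a\le1,\quad0<\epsilon\le1.
\]
Fix a radial mollifier \(\sigma\) supported in the unit disk of \(\R^2\), and let \(\beta(x_1)=\int\sigma(x_1,x_2)\dif x_2\). We first solve the problem for each diagonal block, with \(\beta\) or \(\beta\otimes\beta\) in place of \(\rho\).

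For a block of size \(1\), take the compactly supported primitive of \(\delta_0-\beta\). For the block \(B\), let \(Y=\nabla\big(\frac1{2\pi}\log\abs\cdot*(\delta_0-\sigma)\big)\). This field is integrable, and it vanishes outside the unit disk by the mean value property. Set
\begin{gather*}
\kappa(x)=\int_{-\infty}^{x_2/\epsilon}\sigma(x_1,y)\dif y-\beta(x_1)\int_{-\infty}^{x_2}\beta(y)\dif y,\\
K(x)=\big(\epsilon^{-1}Y_1(x_1,x_2/\epsilon),\ Y_2(x_1,x_2/\epsilon)+\kappa(x)\big).
\end{gather*}
The functions \(\kappa\) and \(\partial_1\kappa\) are supported in \([-1,1]^2\) and are bounded independently of \(\epsilon\). We have \(\norm K_1\le C\) and \(\div K=\delta_0-\beta\otimes\beta\). Since \(Y\) is a gradient,
\[
\div(BK)=\alpha\div K+a(\partial_1K_2-\epsilon^2\partial_2K_1)=\alpha\div K+a\,\partial_1\kappa,
\]
which has mass at most \(C\).

Denote by \(K^{(l)}\) the kernel of the \(l\)th block, so that \(\div K^{(l)}=\delta_0-\beta^{(l)}\). Let \(K\) be the measure in \(\R^N\) whose \(l\)th block of components is
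\[
\beta^{(1)}\otimes\dots\otimes\beta^{(l-1)}\otimes K^{(l)}\otimes\delta_0\otimes\dots\otimes\delta_0.
\]
Its divergence telescopes to \(\delta_0-\beta^{\otimes N}\). In \(\div(AK)\), the diagonal blocks of \(A\) have just been estimated, and the blocks above the diagonal only differentiate the smooth factors \(\beta^{(1)},\dots,\beta^{(l-1)}\). To conclude, add to \(K\) a fixed smooth compactly supported field with divergence \(\beta^{\otimes N}-\rho\).
\end{proof}

The next proof freezes the direction of \(u\) at each point and scale, an idea familiar from the work of De~Philippis and Rindler \cite{DR}. The resulting errors form a telescoping sum.

\begin{lemma}\label{lemStrong}
If \(1\le R/r\le m!\), then \(\norm{\varphi_r-\varphi_R}_1\le Cm[\varphi]_R\).
\end{lemma}

\begin{proof}
Let \(q=(R/r)^{1/(2m)}\le\sqrt m\) and \(s_j=rq^j\). The function \(e(s)=\norm{u*G_s}_1\) is nonincreasing and bounded by \([\varphi]_R\). It suffices to prove that, for \(1\le j\le2m\),
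\begin{equation}\label{eqBlock}
\norm{\varphi_{s_{j-1}}-\varphi_{s_j}}_1\le C[\varphi]_R+Cq^2\big(e(s_{j-1})-e(s_{j+1})\big).
\end{equation}
Write \(s=s_j\), \(s'=s_{j-1}\) and \(\psi=\varphi_{s'}\). We may assume that \(q>1\), so that \(\varphi_s=\psi*G_\tau\) with \(0<\tau\le s\). If \(q<2\), then \eqref{eqBlock} follows from \eqref{eqBasic}. Assume that \(q\ge2\), and let
\[
\xi=(\psi-\psi*\rho_s)*\rho_{s'}.
\]
By \eqref{eqBasic}, both \(\psi-\psi*\rho_s-\xi\) and \(\psi*\rho_s-\psi*\rho_s*G_\tau\) have \(L^1\) norm at most \(C[\varphi]_R\). Therefore
\begin{equation}\label{eqXi}
\norm{\varphi_{s'}-\varphi_s}_1\le2\norm\xi_1+C[\varphi]_R.
\end{equation}

Set \(w=u*G_{s'}\) and \(\tilde v=v*G_{s'}\). Given \(z\in\R^N\), choose \(A\) with \(\abs A=1\) and \(A:(w*G_s)(z)=\abs{(w*G_s)(z)}\). Rescale the kernel of Lemma~\ref{lemKernel} so that its divergence is \(\delta_0-\rho_s\), and convolve it with \(\rho_{s'}\). We obtain a smooth field \(W\) supported in \(B(0;Cs)\) such that \(\xi=\psi*\div W\) and
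\[
\norm W_1\le Cs,\qquad\norm{DW}_1\le Cq,\qquad\norm{\div(AW)}_1\le C.
\]
By \eqref{eqRep},
\[
\xi=\abs w*\div(AW)+\sum_{i,j}(w-A\abs w)_{ji}*\partial_jW_i+\sum_i\tilde v_i*W_i.
\]
The identity \(\big|w-A\abs w\big|^2=2\abs w(\abs w-A:w)\) implies that
\[
q\,\big|w-A\abs w\big|\le\abs w+q^2(\abs w-A:w).
\]
Since \(\abs w-A:w\ge0\), and \(s^NG_s\) is bounded from below in \(B(0;Cs)\), we get
\[
\int_{B(z;s)}\abs\xi\le C\int_{B(z;Cs)}(\abs w+s\abs{\tilde v})+Cq^2s^N\big(\abs w*G_s-\abs{w*G_s}\big)(z).
\]
This inequality no longer involves \(A\). Integrating in \(z\), we find
\[
\norm\xi_1\le C[\varphi]_R+Cq^2\big(e(s')-e(\sqrt{s^2+s'^2})\big).
\]
As \(\sqrt{s^2+s'^2}\le s_{j+1}\), this and \eqref{eqXi} prove \eqref{eqBlock}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propScales}]
Let \(\psi=\varphi_r-\varphi_R\). The Meyers--Ziemer inequality \cite{MZ}, which was applied to the divergence equation by Phuc and Torres \cite{PT}, states that
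\[
\int\abs\zeta\dif\nu\le Ca\norm{\nabla\zeta}_1\quad\text{for }\zeta\in C_c^\infty(\R^N),
\]
provided that \(\nu\ge0\) and \(\nu(B(x;t))\le at^{N-1}\) for all balls. In case \((i)\), it applies to the restriction of \(\mu\) to any ball of radius \(R\). A partition of unity at scale \(R\) gives
\[
\int\abs\psi\dif\mu\le Ca\big(\norm{\nabla\psi}_1+R^{-1}\norm\psi_1\big)\le Ca\norm{\nabla\varphi_r}_1.
\]
Now \((i)\) follows from \eqref{eqBasic}, used with \(r\) in place of \(R\).

Next, \(\psi=-\int_r^R2s\,\Delta\varphi_s\dif s\). By \eqref{eqRep}, \(\psi\) is the sum of \(-\sum T_{ij}*u_{ji}\), where \(T_{ij}=\int_r^R2s\,\partial_i\partial_jG_s\dif s\), and of a function of \(L^1\) norm at most \(CR\norm v_1\). The Schwartz functions \(T_{ij}\) satisfy \(\abs{\widehat T_{ij}}\le C\) and \(\abs{\nabla T_{ij}(x)}\le C\abs x^{-N-1}\). The Calder\'on--Zygmund weak type estimate \cite[Chapter~II, \S2]{Stein} thus yields
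\begin{equation}\label{eqWeak}
\big|\{\abs\psi>\tau\}\big|\le C[\varphi]_R/\tau\quad\text{for }\tau>0.
\end{equation}

To pass from Lebesgue measure to \(\mu\), let \(\psi^*(x)=\sup_{B(x;r)}\abs\psi\). For \(s\ge r\) we have \(\sup_{B(x;r)}(G_s+s\abs{\nabla G_s})\le CG_{2s}(x)\). Hence, by \eqref{eqRep},
\[
\big\|\psi^*-\abs\psi\big\|_1\le r\int\sup_{B(x;r)}\abs{\nabla\psi}\dif x\le C[\varphi]_R.
\]
So \eqref{eqWeak} and Lemma~\ref{lemStrong} also hold for \(\psi^*\). If \(F\ge0\) is nondecreasing, then \(F(\abs{\psi(y)})\) is at most the average of \(F(\psi^*)\) over \(B(y;r)\). By Fubini's theorem,
\[
\int F(\abs\psi)\dif\mu\le Cb\int F(\psi^*)\dif x.
\]
This proves \((iii)\). It also gives \(\mu(\{\abs\psi>\tau\})\le Cb[\varphi]_R/\tau\). We obtain \((ii)\) by integrating this bound over \(2^{-m}<\tau<1\), and the trivial bound \(\mu(\R^N)\) over \(0<\tau\le2^{-m}\).
\end{proof}

\section{Proof of Theorem~\ref{thm2}: the convergent case}\label{sec4}

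We add up the previous estimates along a sparse sequence of scales, of the kind used in real interpolation \cite{BK}, and conclude by duality. Dualizing a weak type inequality to obtain a density \(0\le f\le1\) is a classical device \cite{Uy,DO}. The logarithmic cost of a small loss of mass is familiar from Kislyakov's correction theorem \cite{Kislyakov}.

\begin{proof}[Proof of Proposition~\ref{propExist}]
We may assume that \(\epsilon\le1/4\). Each \(m_k(\lambda)\) increases to infinity with \(\lambda\). By dominated convergence we can fix \(\lambda\) such that the numbers \(m_k=m_k(\lambda)\) satisfy \(\sum2^{-m_k}\le\epsilon\). Then \(m_k\ge2\), so that \(\gamma(t_k)\le\lambda2^k\), and \(g\le2\lambda h\) in \((0,1]\).

For \(j\in\N\), the indices \(k\) with \(2^{-j-1}<\omega(t_k)\le2^{-j}\) form a finite interval. Keep the first and the last index of each nonempty interval, and denote the corresponding numbers \(t_k\) by \(1=r_0>r_1>\cdots\). Summing geometric series, we get
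\begin{equation}\label{eqSparse}
\sum_{r_i\ge t}\theta(r_i)\le2\theta(t),\qquad\sum_{r_i<t}\omega(r_i)\le8\omega(t).
\end{equation}
Let \(\varphi\in C_c^\infty(\R^N)\), \(R=r_i\) and \(r=r_{i+1}\). By construction, one of the following two cases occurs.

\smallskip
\emph{Case 1: \(\omega(R)\le2\omega(r)\).} Proposition~\ref{propScales}\,\((i)\), with \(a=4\lambda\eta(R)\omega(r)\), gives
\[
\int\abs{\varphi_r-\varphi_R}\dif\mu\le C\lambda\eta(R)\theta(r)[\varphi]_r.
\]

\emph{Case 2: \(r=t_k\) and \(R=t_{k-1}\) for some \(k\).} Let \(n\ge1\) be the largest integer such that \(n<m_k\) and \(n!\,r\le R\). Then \(\sum_{l=1}^n\gamma(l!\,r)\le\lambda2^k\). Let \(2^{J-1}\le n<2^J\) and \(s_j=\min\{(2^j)!\,r,R\}\). Apply Proposition~\ref{propScales}\,\((iii)\) between \(s_j\) and \(s_{j+1}\), with \(m=2^{j+1}\) and \(b=\eta(R)\gamma(s_j)\). As \(\gamma\) is nonincreasing, we obtain
\[
\int\abs{\varphi_r-\varphi_{s_J}}\dif\mu
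\le C\eta(R)[\varphi]_R\sum_{j=0}^{J-1}2^j\gamma((2^j)!\,r)
\le C\lambda\eta(R)2^k[\varphi]_R.
\]
If \(s_J<R\), then \(m_k=n+1\) by maximality of \(n\), and \(\gamma(s_J)\le\gamma(n!\,r)\le\lambda2^k/n\). We then apply Proposition~\ref{propScales}\,\((ii)\) between \(s_J\) and \(R\), with \(m=m_k\). Whether or not \(s_J<R\), it follows that
\[
\int\min\{1,\abs{\varphi_r-\varphi_R}\}\dif\mu\le C\lambda\eta(R)\theta(R)[\varphi]_R+2^{-m_k}\mu(\R^N).
\]

\smallskip
Since \(\mu\) is finite, \(\mu(B(x;t))/t^{N-1}\) is bounded over all balls. By the Meyers--Ziemer inequality and \eqref{eqBasic}, \(\int\abs{\varphi_1}\dif\mu\le C_\mu[\varphi]_1\). Now \(\varphi=\varphi_1+\sum_i(\varphi_{r_{i+1}}-\varphi_{r_i})\), and \(\min\{1,\abs\cdot\}\) is subadditive. Hence
\begin{equation}\label{eqDual}
\int\min\{1,\abs\varphi\}\dif\mu\le\epsilon\mu(\R^N)+\sum_{i=0}^\infty c_i\theta(r_i)[\varphi]_{r_i},
\end{equation}
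where \(c_0\) does not depend on \(\varphi\), and \(c_i=C\lambda\eta(r_{i-1})\) for \(i\ge1\).

Given \(W_i\in\cW_{r_i}\), set \(V=\sum_ic_i\theta(r_i)W_i\). By \eqref{eqSparse} this series converges uniformly and, for \(t=\abs{x-y}\),
\[
\abs{V(x)-V(y)}\le\sum_ic_i\min\{t\theta(r_i),2\omega(r_i)\}\le18\,\omega(t)\sup_ic_i.
\]
Thus \(V\in C^\omega\). The same estimate applies to the tails of the series, and the partial sums are Lipschitz. Since \(t=o(\omega(t))\), we have \(V\in c^\omega\) when \(c_i\to0\).

Let \(X=\{f\in L^\infty(\mu):0\le f\le1\}\times\prod_i\cW_{r_i}\). This convex set is compact for the weak\(^*\) topology on the first factor and local uniform convergence on the others. The function
\[
H=\int(1-f)\dif\mu+\int f\varphi\dif\mu+\int V\cdot\nabla\varphi
\]
is affine and continuous on \(X\), and affine in \(\varphi\in C_c^\infty(\R^N)\). Under these assumptions, the minimax theorem \cite{Fan} gives \(\min_X\sup_\varphi H=\sup_\varphi\min_XH\). By \eqref{eqDual},
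\[
\min_XH=\int\min\{1,\varphi\}\dif\mu-\sum_ic_i\theta(r_i)[\varphi]_{r_i}\le\epsilon\mu(\R^N).
\]
So at some point of \(X\) we have \(H\le\epsilon\mu(\R^N)\) for every \(\varphi\). The part of \(H\) which is linear in \(\varphi\) must then vanish. This means that \(\div V=f\mu\), and what remains is \(\int(1-f)\dif\mu\le\epsilon\mu(\R^N)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\,\((i)\)]
By Frostman's lemma \cite[Chapter~II, Theorem~1]{Carleson}, a compact set of positive \(\Lambda^g\) measure supports a finite measure \(\mu\ge0\), \(\mu\ne0\), with \(\mu(B(x;t))\le g(t)\) for all balls. If \(\Lambda^g(S)>0\), apply this to a compact subset of \(S\). Proposition~\ref{propExist}, with \(\eta=1\) and \(\epsilon=1/4\), gives \(V\in C^\omega\) whose divergence is a nonzero measure supported in \(S\).

If \(S\) is not \(\sigma\)-finite for \(\Lambda^g\), then the same is true of one of its compact subsets. Apply Frostman's lemma with the gauge \(\hat g\) of Proposition~\ref{propBR}, and take \(\eta(t)=\sup_{s\le t}\hat g(s)/g(s)\). The resulting field belongs to \(c^\omega\).
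\end{proof}

The same argument covers the Lipschitz case mentioned in the Introduction. Let \(\mu\) be Lebesgue measure on a compact set of positive measure. Letting \(r\to0\) in Proposition~\ref{propScales}\,\((ii)\), with \(R=m=1\), gives \eqref{eqDual} with \(\epsilon=1/2\) and only the term \(i=0\). Hence \(V\) is Lipschitz. The converse is Proposition~\ref{propCover}.

\section{Proof of Theorem~\ref{thm2}: the divergent case}\label{sec5}

Let \(g\) be a regular gauge for which \eqref{eqTest} diverges for every \(\lambda\). If \(\liminf_{t\to0}h/g=0\), then Example~\ref{exCantor}, applied to a multiple of the modulus \(g(t)/t^{N-1}\), gives a compact set with \(\Lambda^g(S)>0\) and \(\Lambda^h(S)=0\). This set is removable by Proposition~\ref{propCover}. Otherwise, multiplying \(g\) by a constant, we may assume that
\[
\gamma\le\theta\quad\text{in }(0,1].
\]

We construct a Cantor set along which a nonzero flux would have to grow too fast. For a cube \(Q\) with outer normal \(\mathbf n\), write \(\Phi_V(Q)=\int_{\partial Q}V\cdot\mathbf n\). The building block is a weighted version of the alternating laminations behind Ornstein's non-inequality \cite{Ornstein,CFM}, which also prevent the equation \(\div V=f\in L^\infty\) from always having Lipschitz solutions \cite{McMullen}. The test function is a step function analogue of the Riesz products of Kazaniecki and Wojciechowski \cite{KW}.

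\begin{lemma}\label{lemBlock}
Let \(\lambda\ge30\) and \(m_k(\lambda)\le M<\infty\). There exist an integer multiple \(L\le t_{k-1}\) of \(t_k\), a number \(\alpha\) with \(2^{k-M/4}\le\alpha\le\gamma(L)\), and functions \(f\ge0\) and \(\psi\) on \(Q=[0,L]^N\), constant on each cell \(Q'\) of the grid of side \(t_k\), such that:
\begin{enumerate}[\((i)\)]
\item \(\int_Qf=\alpha L^N\), and \(\alpha\le f\le4\gamma(t_k)\) in \(\{f>0\}\);
\item \(\int_{Q\cap B(x;r)}f\le Cg(r)\) for every ball;
\item \(0\le\psi\le2^{M/4}\) in \(\{f>0\}\), and \(\int_Q\psi f\ge\frac\lambda{64}\alpha L^N\);
\item if \(\abs{V(x)-V(y)}\le\omega(\abs{x-y})\) in a neighborhood of \(Q\), then
\[
\Big|\sum_{Q'}\psi(Q')\Phi_V(Q')\Big|\le C\alpha L^N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose the parameters. Let \(m=m_k(\lambda)\). The numbers \(\gamma(i!\,t_k)\), \(i\le m\), are nonincreasing and at most \(2^k\), and their sum exceeds \(\lambda2^k\). So the numbers \(\gamma_i=\gamma((4i)!\,t_k)\), \(1\le i\le m/4\), have sum at least \((\lambda-3)2^k/4\). Those with \(\gamma_i<2^{k-i}\) contribute at most \(2^k\). Let \(i_1>\dots>i_n\) be the other indices, and let \(a_j\) be the largest integer power of \(2\) not exceeding \(\gamma_{i_j}\). Then
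\[
2^{k-i_j}\le a_j\le2^k,\qquad a_1\le\dots\le a_n,\qquad\sum_ja_j\ge(\lambda-7)2^k/8.
\]
By monotonicity, the sum over odd \(j\) exceeds the sum over even \(j\) by at most \(2^k\). Hence \(n\ge2\) and
\begin{equation}\label{eqEven}
\sum_{j\text{ even}}a_j\ge(\lambda-15)2^k/16\ge\lambda2^k/32.
\end{equation}
Here and below, sums are taken over \(1\le j\le n\).

Set \(a_{n+1}=a_n\), and define the integers \(q_j=i_j^2\) and \(b_j=2a_{j+1}/a_j\ge2\). Let \(\ell_n=t_k\) and \(\ell_{j-1}=q_jb_j\ell_j\). Since \(n-j+1\le i_j\) and \(a_n/a_j\le2^{i_j}\),
\[
\ell_{j-1}\le(i_j!)^2\,4^{i_j}\,t_k\le(4i_j)!\,t_k\le t_{k-1}.
\]
Consequently,
\begin{equation}\label{eqDens}
a_j\le\gamma(\ell_{j-1})\quad\text{for }1\le j\le n+1.
\end{equation}
We take \(L=\ell_0\) and \(\alpha=a_1\).

Let \(\iota(j)=1\) for odd \(j\) and \(\iota(j)=2\) for even \(j\). Define \(A_0=[0,L)^N\) and
\[
A_j=\{x\in A_{j-1}:\ x_{\iota(j)}\bmod b_j\ell_j\in[0,\ell_j)\},\qquad E_j=A_{j-1}\setminus A_j.
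\]
The set \(A_j\) is a union of grid cubes of side \(\ell_j\), and \(\abs{A_j}=L^N/\beta_j\), where \(\beta_j=b_1\cdots b_j=2^ja_{j+1}/a_1\). Moreover, \(\abs{A_{j-1}}/2\le\abs{E_j}\le\abs{A_{j-1}}\). Let \(P_j=\beta_j\chi_{A_j}\), and set
\[
f=c\,\alpha L^N\sum_{j\text{ even}}2^{-j}\frac{\chi_{E_j}}{\abs{E_j}},
\qquad
\psi=2^{-k}\alpha\sum_{j\text{ odd}}(P_j-P_{j-1}),
\]
where \(c\in[3,4]\) is chosen so that \(\int f=\alpha L^N\).

For even \(j\), we have \(a_j\le f\le4a_j\) in \(E_j\), which gives \((i)\). In the same set, the sum defining \(\psi\) lies between \(\beta_{j-1}/2\) and \(\beta_{j-1}\), so that
\[
2^{j-2-k}a_j\le\psi\le2^{j-1-k}a_j\le2^n\le2^{M/4}.
\]
Hence \(\int\psi f\ge\frac34\alpha L^N2^{-k}\sum_{j\text{ even}}a_j\), and \((iii)\) follows from \eqref{eqEven}.

Property \((ii)\) follows from \((i)\) when \(r\le t_k\) or \(r\ge L\). Suppose that \(\ell_j\le r\le\ell_{j-1}\). Outside \(A_j\) we have \(f\le4a_j\). The average of \(f\) is the same on all cubes of side \(\ell_j\) in \(A_j\), and it is at most \(4\cdot2^{-j}\alpha\beta_j=4a_{j+1}\). These cubes lie in parallel slabs of width \(\ell_j\) and period \(b_j\ell_j\). Those which meet \(B(x;r)\) thus have total volume at most \(Cr^{N-1}(\ell_j+r/b_j)\). Therefore
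\[
\int_{Q\cap B(x;r)}f\le Ca_jr^N+Ca_{j+1}\ell_jr^{N-1}\le Cg(r),
\]
where we used \eqref{eqDens} and the monotonicity of \(g(t)/t^N\) and \(g(t)/t^{N-1}\).

To prove \((iv)\), we may assume by mollification that \(V\) is smooth. The sum in \((iv)\) is then \(\int\psi\div V\). With \(d_j=P_j-P_{j-1}\),
\[
\frac{2^k}\alpha\int\psi\div V
=\int(P_n-P_0)\partial_1V_1-\sum_{j\text{ even}}\int d_j\partial_1V_1+\sum_{j\text{ odd}}\sum_{l=2}^N\int d_j\partial_lV_l.
\]
On each cell, \(\abs{\int_{Q'}\partial_1V_1}\le t_k^{N-1}\omega(t_k)=2^k\abs{Q'}\). So the first term is at most \(2^{k+1}L^N\) in absolute value.

The other terms have the form \(\int d_j\partial_lV_l\) with \(l\ne\iota(j)\). On each cube of side \(\ell_{j-1}\) in \(A_{j-1}\), the function \(d_j/\beta_{j-1}\) depends only on \(x_{\iota(j)}\) and has period \(\ell_{j-1}/q_j\ge t_k\). Its mean is zero, and the mean of its absolute value is at most \(2\). Integration in \(x_l\) leaves integrals over two faces. On each period, subtract from \(V_l\) its value at one endpoint. Each face then contributes at most
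\[
2\beta_{j-1}\ell_{j-1}^{N-1}\omega(\ell_{j-1}/q_j)\le2^{k+1}\beta_{j-1}\ell_{j-1}^N/q_j.
\]
Summing over the cubes gives \(\abs{\int d_j\partial_lV_l}\le2^{k+2}L^N/q_j\). Since \(\sum1/q_j\le2\), property \((iv)\) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\,\((ii)\)]
\emph{Choice of the scales.} For every \(\lambda\), there are arbitrarily large integers \(M\) such that \(m_k(\lambda)\le M\) for at least \(2^{M/2}\) indices \(k\); otherwise \eqref{eqTest} would converge. For \(\lambda=30,31,\dots\) in turn, choose such an \(M\ge2N+4\), larger than the previous one. Among the corresponding indices \(k\), select a \emph{group} of \(\lceil M2^{M/4}\rceil+1\), each of which exceeds all those selected before by at least \(M\). This is possible when \(M\) is large enough. We get a sequence \((k_p,\lambda_p,M_p)_{p\ge1}\) with
\[
m_{k_p}(\lambda_p)\le M_p,\qquad k_{p+1}-k_p\ge M_{p+1}\ge M_p.
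\]
Let \(L_p,\alpha_p,f_p,\psi_p\) be given by Lemma~\ref{lemBlock}.

\smallskip
\emph{Construction of the set.} We define finite families \(\cQ_p\) of closed cubes of side \(L_p\) with disjoint interiors, and weights such that
\begin{equation}\label{eqWeight}
2^{-N}\alpha_pL_p^N\le w(Q)\le\alpha_pL_p^N\quad\text{for }Q\in\cQ_p.
\end{equation}
The family \(\cQ_1\) consists of one cube, of weight \(\alpha_1L_1^N\). Given \(Q\in\cQ_p\), translate \(f_p\) and \(\psi_p\) to \(Q\), and distribute \(w(Q)\) among the cells \(Q'\) of \(Q\) in proportion to \(f_p\). A cell of positive weight satisfies
\[
2^{k_p-N-M_p/4}\le w(Q')/\abs{Q'}\le4\gamma(t_{k_p})\le2^{k_p+2}.
\]
Since \(h(t_k)=2^kt_k^N\) and \(h(t_{k+1})\le h(t_k)/2\), it follows that
\[
w(Q')\ge2^{1-M_{p+1}}h(t_{k_p})\ge h(t_{k_{p+1}-1})\ge\alpha_{p+1}L_{p+1}^N.
\]
Let \(\nu\) be the least positive integer such that \(w(Q')/\nu^N\le\alpha_{p+1}L_{p+1}^N\). Then \(w(Q')/\nu^N\ge2^{-N}\alpha_{p+1}L_{p+1}^N\), whence
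\[
(\nu L_{p+1})^N\le2^Nw(Q')/\alpha_{p+1}\le2^{N+2-3M_{p+1}/4}\abs{Q'}\le\abs{Q'}.
\]
We may therefore divide \(Q'\) into \(\nu^N\) equal cubes, and place at the center of each one a cube of side \(L_{p+1}\) and weight \(w(Q')/\nu^N\). Doing so in every cell of positive weight gives \(\cQ_{p+1}\). Let
\[
S=\bigcap_{p\ge1}\ \bigcup_{Q\in\cQ_p}Q.
\]

\emph{The set \(S\) has positive measure.} Let \(\mu\) be a weak limit of the measures \(\sum_{Q\in\cQ_p}w(Q)\chi_Q/\abs Q\). It is nonzero and supported in \(S\). The measure of an open ball is at most the total weight of the cubes, or of the cells, of any one generation which meet the ball.

If \(t_{k_p}\le r\le L_p\), then \(B(x;r)\) meets at most \(C\) cubes of \(\cQ_p\). The cells which it meets lie in \(B(x;Cr)\), so \(\mu(B(x;r))\le Cg(r)\) by Lemma~\ref{lemBlock}\,\((ii)\). If \(L_{p+1}\le r\le t_{k_p}\), then the ball meets at most \(C\) cells of generation \(p\). In each of them, it meets cubes of \(\cQ_{p+1}\) of total weight at most
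\[
C\Big(1+\frac{\nu r}{t_{k_p}}\Big)^N\frac{w(Q')}{\nu^N}\le Cg(L_{p+1})+C\gamma(t_{k_p})r^N\le Cg(r).
\]
Thus \(\mu(B(x;r))\le Cg(r)\) for every \(r\le L_1\), and \(\Lambda^g(S)>0\).

\smallskip
\emph{The set \(S\) is removable.} Let \(V\in C^\omega\) be divergence free outside \(S\). We may assume that \(\abs{V(x)-V(y)}\le\omega(\abs{x-y})\) near the first cube. If the interior of a rectangular box \(D\) does not meet \(S\), then mollification and approximation of \(D\) from inside give
\begin{equation}\label{eqGG}
\int_DV\cdot\nabla\zeta=\int_{\partial D}\zeta\,V\cdot\mathbf n\quad\text{for }\zeta\in C^\infty(\R^N).
\end{equation}
In particular, the flux through such a box is zero. Define
\[
F_p=\max_{Q\in\cQ_p}\frac{\abs{\Phi_V(Q)}}{w(Q)}.
\]
By additivity of the flux, \(\abs{\Phi_V(Q')}\le F_{p+1}w(Q')\) for every cell of generation \(p\), including those of zero weight. Hence \(F_p\le F_{p+1}\). Comparing opposite faces, we also have \(\abs{\Phi_V(Q)}\le N2^{k_p}L_p^N\) for \(Q\in\cQ_p\). By \eqref{eqWeight},
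\begin{equation}\label{eqApriori}
F_p\le C2^{M_p/4}.
\end{equation}
Let \(\delta=2^{-M_p/4}\) and, for \(Q\in\cQ_p\), write
\[
\Phi_V(Q)=\delta\sum_{Q'}\psi_p(Q')\Phi_V(Q')+\sum_{Q'}\big(1-\delta\psi_p(Q')\big)\Phi_V(Q').
\]
The coefficients in the last sum are nonnegative on cells of positive weight. Properties \((iii)\) and \((iv)\) of Lemma~\ref{lemBlock} thus give
\[
F_p\le C\delta+(1-\delta\lambda_p/64)F_{p+1}.
\]

Suppose that some \(F_p\) is positive. Since \((F_p)\) is nondecreasing and \(\lambda_p\to\infty\), we obtain \(F_p\le(1-2^{-M_p/4})F_{p+1}\) for all large \(p\). Iterate this inequality along a late group with parameter \(M\), and apply \eqref{eqApriori} at its last member. The first member \(p\) of the group satisfies
\[
F_p\le(1-2^{-M/4})^{M2^{M/4}}\,C2^{M/4}\le Ce^{-M}2^{M/4}.
\]
The right-hand side tends to zero as \(M\to\infty\), which contradicts the monotonicity of \((F_p)\). So \(\Phi_V(Q)=0\) for every \(p\) and every \(Q\in\cQ_p\).

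Finally, let \(\zeta\in C_c^\infty(\R^N)\). Split a large cube containing \(\supp\zeta\) into the cubes of \(\cQ_p\) and finitely many boxes to which \eqref{eqGG} applies. Then
\[
\int V\cdot\nabla\zeta=\sum_{Q\in\cQ_p}\Big(\int_QV\cdot\nabla\zeta-\int_{\partial Q}\zeta\,V\cdot\mathbf n\Big).
\]
Each term is unchanged if we subtract a constant from \(V\). Since \(\Phi_V(Q)=0\), we may also subtract a constant from \(\zeta\). Each term is therefore at most \(C_\zeta\,\omega(L_p)\abs Q\) in absolute value. Letting \(p\to\infty\), we conclude that \(\div V=0\) in \(\R^N\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Besicovitch} A.~S. Besicovitch, \emph{On the definition of tangents to sets of infinite linear measure}, Proc. Cambridge Philos. Soc. \textbf{52} (1956), 20--29.

\bibitem{BMP} V. Biliatto, L. Moonens and T. Picon, \emph{Hausdorff dimension of removable sets for elliptic and canceling homogeneous differential operators in the class of bounded functions}, arXiv:2312.02560.

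\bibitem{BK} Yu.~A. Brudny\u{\i} and N.~Ya. Krugljak, \emph{Interpolation functors and interpolation spaces I}, North-Holland, Amsterdam, 1991.

\bibitem{Carleson} L. Carleson, \emph{Selected problems on exceptional sets}, Van Nostrand, Princeton, 1967.

\bibitem{CD} J.~J. Carmona and J.~J. Donaire, \emph{On removable singularities for the analytic Zygmund class}, Michigan Math. J. \textbf{43} (1996), 51--65.

\bibitem{CFM} S. Conti, D. Faraco and F. Maggi, \emph{A new approach to counterexamples to \(L^1\) estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions}, Arch. Ration. Mech. Anal. \textbf{175} (2005), 287--300.

\bibitem{DO} A.~M. Davie and B. {\O}ksendal, \emph{Analytic capacity and differentiability properties of finely harmonic functions}, Acta Math. \textbf{149} (1982), 127--152.

\bibitem{DR} G. De~Philippis and F. Rindler, \emph{On the structure of \(\mathcal A\)-free measures and applications}, Ann. of Math. (2) \textbf{184} (2016), 1017--1039.

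\bibitem{VM} S. de~Valeriola and L. Moonens, \emph{Removable sets for the flux of continuous vector fields}, Proc. Amer. Math. Soc. \textbf{138} (2010), 655--661.

\bibitem{Dolzhenko} E.~P. Dolzhenko, \emph{On the removal of singularities of analytic functions}, Uspekhi Mat. Nauk \textbf{18} (1963), no.~4, 135--142.

\bibitem{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 42--47.

\bibitem{HP} R. Harvey and J. Polking, \emph{Removable singularities of solutions of linear partial differential equations}, Acta Math. \textbf{125} (1970), 39--56.

\bibitem{KW} K. Kazaniecki and M. Wojciechowski, \emph{On Bernstein type quantitative estimates for Ornstein non-inequalities}, arXiv:2206.13666.

\bibitem{Kislyakov} S.~V. Kislyakov, \emph{A sharp correction theorem}, Studia Math. \textbf{113} (1995), 177--196.

\bibitem{McMullen} C.~T. McMullen, \emph{Lipschitz maps and nets in Euclidean space}, Geom. Funct. Anal. \textbf{8} (1998), 304--314.

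\bibitem{MZ} N.~G. Meyers and W.~P. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. \textbf{99} (1977), 1345--1360.

\bibitem{MP} L. Moonens and T. Picon, \emph{On local continuous solvability of equations associated to elliptic and canceling linear differential operators}, arXiv:2004.07899.

\bibitem{MRT} L. Moonens, E. Russ and H. Tuominen, \emph{Removable singularities for \(\div v=f\) in weighted Lebesgue spaces}, Indiana Univ. Math. J. \textbf{67} (2018), 859--887.

\bibitem{Uy} Nguyen Xuan Uy, \emph{Removable sets of analytic functions satisfying a Lipschitz condition}, Ark. Mat. \textbf{17} (1979), 19--27.

\bibitem{Ornstein} D. Ornstein, \emph{A non-inequality for differential operators in the \(L_1\) norm}, Arch. Rational Mech. Anal. \textbf{11} (1962), 40--49.

\bibitem{PT} N.~C. Phuc and M. Torres, \emph{Characterizations of the existence and removable singularities of divergence-measure vector fields}, Indiana Univ. Math. J. \textbf{57} (2008), 1573--1597.

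\bibitem{Ponce} A.~C. Ponce, \emph{Singularities of the divergence of continuous vector fields and uniform Hausdorff estimates}, Indiana Univ. Math. J. \textbf{62} (2013), 1055--1074; arXiv:1206.0624.

\bibitem{Rogers} C.~A. Rogers, \emph{Sets non-\(\sigma\)-finite for Hausdorff measures}, Mathematika \textbf{9} (1962), 95--103.

\bibitem{Stein} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, Princeton, 1970.

\end{thebibliography}
\end{document}
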